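# The exact worst-case risk of the Lasso under restricted eigenvalues, and the optimal oracle constant of the Dantzig selector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bickel, Ritov and Tsybakov bounded the prediction error of the Lasso and the Dantzig selector under a restricted eigenvalue condition. We replace their Lasso bound by an identity. With $M$ covariates, sparsity $s$, restricted eigenvalue $\kappa$ and unit noise, the worst-case excess risk at penalty $\lambda$ is exactly
$$s+\lambda^2s/\kappa^2+(M-s)\,\mathbb E(|Z|-\lambda)_+^2,\qquad Z\sim N(0,1),$$
once $\lambda$ exceeds an explicit threshold. With optimal tuning it is asymptotic to $2(s/\kappa^2)\log(M\kappa^2/s)$, and this value can be attained adaptively. The proof rests on a new analogue of Šidák's inequality for mean squared distances. For the Dantzig selector we prove an oracle inequality with no assumption on the regression function, and show that the infimum of the possible leading constants is $9/8$.

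## 1. Setting and previous results

We observe $y=f+g$, where $f\in\mathbb R^n$ is arbitrary and $g\sim N(0,I_n)$. The design $X$ has columns $x_1,\dots,x_M$ with Euclidean norms $|x_j|\le1$. The Lasso and the Dantzig selector are any solutions
$$\hat\beta_\lambda\in\arg\min_\beta\ \tfrac12|y-X\beta|^2+\lambda|\beta|_1,\qquad 
\hat\beta^D_\lambda\in\arg\min\{|\beta|_1:\ |X^T(y-X\beta)|_\infty\le\lambda\}.$$
This is the setting of Bickel, Ritov and Tsybakov [1] after rescaling. Their tuning $A\sigma\sqrt{\log M/n}$ is $\lambda=A\sqrt{\log M}$, and their prediction losses are ours multiplied by $\sigma^2/n$.

Fix $1\le s\le M$ and $0<\kappa\le1$. Let $\mathcal X(c_0)$ be the set of designs, with any number of rows, that satisfy their condition RE$(s,c_0)$ with constant $\kappa$:
$$|X\delta|\ge\kappa|\delta_J|\quad\text{whenever } |J|\le s \text{ and } |\delta_{J^c}|_1\le c_0|\delta_J|_1.$$
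Put
$$k=s/\kappa^2,\qquad L=\max\{1,\log(M/k)\},\qquad B_s(f)=\min_{|\beta|_0\le s}|X\beta-f|^2 .$$
The *excess risk* of an estimator $\hat f$ is $\mathcal E(\hat f)=\mathbb E|\hat f-f|^2-B_s(f)$.

**The Lasso.** Theorem 7.2 of [1] bounds the loss by $16k\lambda^2$ with high probability when $B_s(f)=0$, $c_0=3$ and $A>2\sqrt2$. Their Theorem 6.1 treats general $f$, with a factor $1+\varepsilon$ in front of $B_s(f)$. The best later results that I know of are as follows.

- Koltchinskii, Lounici and Tsybakov [2] obtained leading constant one. Sun and Zhang [3] and Dalalyan, Hebiri and Lederer [4] refined the remainder and replaced $\kappa$ by compatibility factors.
- For $c_0>1$ and $\lambda=\frac{c_0}{c_0-1}\sqrt{2\log M}$, Bellec, Lecué and Tsybakov [5, Prop. 3.2] give a remainder of the form $(\lambda\sqrt k+\sqrt s+\sqrt{2x}+2.8)^2$, with probability $1-e^{-x}$.
- Under a strong version of RE$(s,7)$, the same authors [5, §4] improve the logarithm. Their remainder is about $359\,k\log(2eM/s)$.
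- Bellec [6] obtains the asymptotic constant $2$ in $2s\log(M/s)$ for well-conditioned designs. He also shows that the compatibility condition with $c_0=1$ is necessary. Both [6] and van de Geer [7] show that the bias term $\lambda^2s$ divided by the squared compatibility constant is unavoidable.

Exact finite-sample formulas are classical for orthonormal designs, where the Lasso is soft thresholding [8]. For random Gaussian designs with diagonal covariance, Lecué and Shang [9] recently gave bounds that match up to constants.

**The Dantzig selector.** The oracle inequality in [1, Prop. 6.3] requires a "weak sparsity" assumption on $f$, a defect noted in Remark 3 of that paper. Other oracle inequalities concern the linear model [10, 11] or random design [12].

## 2. Results

Let $Z\sim N(0,1)$. For $t\ge0$ define
$$\rho(t)=\mathbb E(|Z|-t)_+^2,\qquad R(t)=s+kt^2+(M-s)\rho(t),\qquad R^*=\min_{t\ge0}R(t).$$
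The function $\rho$ is convex and decreasing, with $\rho(0)=1$ and $|\rho'|\le2$. Writing $\varphi$ for the normal density, we have $\rho(t)=2\int_0^\infty x^2\varphi(x+t)\,dx\le e^{-t^2/2}$. Hence
$$M\rho(t)\le k\qquad\text{for } t\ge\sqrt{2L}.\tag{1}$$

**Theorem 1 (exact risk of the Lasso).**

(a) *If $c_0>1$ and $\lambda\ge\frac{c_0}{c_0-1}\sqrt{2L}$, then*
$$\sup_{X\in\mathcal X(c_0)}\ \sup_f\ \mathcal E(X\hat\beta_\lambda)=R(\lambda).$$
*Moreover, for all such $X,f$ and all $x>0$, with probability at least $1-e^{-x}$,*
$$|X\hat\beta_\lambda-f|^2\le B_s(f)+\big(\sqrt{R(\lambda)}+\sqrt{2x}\big)^2 .$$

(b) *For every $c_0\ge1$, including $c_0=1$,*
$$\sup_{X\in\mathcal X(c_0)}\ \sup_f\ \inf_{\lambda\ge0}\ \mathcal E(X\hat\beta_\lambda)=R^* .$$

(c) *We always have $R^*\le2k(L+1)$. As $M/k\to\infty$, $R^*=(2+o(1))\,k\log(M/k)$.*

(d) *The factor $c_0/(c_0-1)$ in (a) cannot be lowered. Let $c_0\ge1$, and let $A>0$ satisfy $A(1-1/c_0)<1$. There are $s,\kappa,\gamma>0$ such that, for all large $M$ and all $\lambda\le A\sqrt{2\log M}$, the supremum in (a) is at least $M^\gamma$.*

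For $s\ge2$, the suprema in (a) and (b) are unchanged if we require unit-norm columns and $B_s(f)=0$.

Part (a) covers the whole range $c_0=3$, $A>2\sqrt2$, $M\ge2$ of [1]. In the units of that paper, its bound $16A^2\sigma^2s\log M/(n\kappa^2)$ becomes the excess risk bound
$$\frac{\sigma^2}{n}\Big(\frac{A^2s\log M}{\kappa^2}+s+M^{1-A^2/2}\Big),$$
valid for every $f$.

The theorem also improves the order of the bounds in Section 1, since $\log(M/s)$ becomes $\log(M\kappa^2/s)$. For example, if $s=\sqrt M$ and $k=M/\log M$, those bounds are of order $M$, while $R^*\sim 2M\log\log M/\log M$.

The penalty in (b) depends on $f$. By (d), when $c_0=1$ no fixed multiple of $\sqrt{\log M}$ works for all $s$ and $\kappa$. Nevertheless, $R^*$ is asymptotically attainable.

**Theorem 2 (adaptation).** *Let $M\ge3$. There is a randomized estimator $\tilde f$, a convex combination of $O((\log M)^{3/2})$ Lasso fits, that uses neither $s$ nor $\kappa$ and satisfies*
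$$\mathcal E(\tilde f)\le(1+\varepsilon_M)R^*$$
*for all $s$, $\kappa$, $X\in\mathcal X(1)$ and $f$. Here $\varepsilon_M$ depends only on $M$ and tends to $0$.*

Below, $C$ denotes absolute constants.

**Theorem 3 (Dantzig selector).** *In (a) and (b), let $c_0\ge3$, $X\in\mathcal X(c_0)$ and $\lambda\ge(1+c_0)\sqrt{2L}$.*

(a) *For every $f$,*
$$\mathbb E|X\hat\beta^D_\lambda-f|^2\le\Big(\frac98+\frac{19}{1+c_0}\Big)B_s(f)+Cc_0\,k\lambda^2 .$$

(b) *Let $f=X\beta$ with $|\beta|_0\le s$, and let $\hat\beta$ be either $\hat\beta_\lambda$ or $\hat\beta_\lambda^D$. Then*
$$\mathbb E|\hat\beta-\beta|_\nu\le C\lambda s^{1/\nu}/\kappa^2$$
*for $\nu=1$. The same holds for all $1\le\nu\le2$ under the strong RE condition of [5], namely $|X\delta|\ge\kappa|\delta|$ whenever $|\delta|_1\le(1+c_0)\sqrt s|\delta|$.*

(c) *For every $C_0<9/8$ there are $\kappa_0,\lambda_0,\gamma>0$ with the following property. For all $M$ divisible by $3$ and all $\lambda\ge\lambda_0$, there are a vector $f$ and a square design with unit-norm columns and least singular value at least $\kappa_0$, such that*
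$$\mathbb E|X\hat\beta^D_\lambda-f|^2\ge C_0|f|^2+\gamma M\lambda^2 .$$

Since $B_s(f)\le|f|^2$, part (c) rules out every leading constant below $9/8$, whatever the value of $c_0$. Thus the two estimators differ under misspecification: their optimal leading constants are $1$ and $9/8$. Part (b) carries the smaller logarithm over to the estimation bounds of [1, Theorems 7.1 and 7.2] and [5].

The lower bounds in Theorems 1 and 3 concern these two estimators, not all estimators. The constants $C$ are not optimized.

## 3. A Šidák inequality for squared distances

The Khatri–Šidák inequality [13] says that the negative logarithm of Gaussian measure is subadditive when a symmetric convex set is intersected with a symmetric slab. We prove the same for the mean squared distance.

We use standard properties of the projection $P_K$ onto a nonempty closed convex set $K$. Both $P_K$ and $I-P_K$ are 1-Lipschitz, and $\nabla\operatorname{dist}^2(w,K)=2(w-P_Kw)$. Also
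$$|w-v|^2\ge|w-P_Kw|^2+|P_Kw-v|^2\qquad(v\in K).\tag{2}$$
If $K=-K$, then $P_K$ is odd.

We also use the Gaussian isoperimetric inequality [14]: if $H$ is closed and $\mathbb P(g\in H)\ge1/2$, then $\mathbb P(\operatorname{dist}(g,H)>x)\le\mathbb P(Z>x)$ for all $x\ge0$.

**Theorem 4.** *Let $K=-K$ be nonempty, closed and convex. Let $K'=\{v\in K:|\langle x,v\rangle|\le t\}$, where $|x|\le1$ and $t\ge0$. Then*
$$\mathbb E\operatorname{dist}^2(g,K')\le\mathbb E\operatorname{dist}^2(g,K)+\rho(t).$$
*Consequently, for any vectors with $|x_j|\le1$ and any $t_j\ge0$,*
$$\mathbb E\operatorname{dist}^2\big(g,\{v:|\langle x_j,v\rangle|\le t_j\text{ for all }j\}\big)\le\sum_j\rho(t_j).\tag{3}$$

Equality holds in (3) for orthonormal vectors.

*Proof.* Define
$$\psi(w)=\big(\operatorname{dist}^2(w,K')-\operatorname{dist}^2(w,K)\big)^{1/2},\qquad T(w)=\langle x,P_Kw\rangle .$$
By (2) with $v=P_{K'}w$, we have $|P_Kw-P_{K'}w|\le\psi(w)$. Therefore
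$$|\nabla\psi^2(w)|=2|P_Kw-P_{K'}w|\le2\psi(w).$$
It follows that $\sqrt{\psi^2+\epsilon}$ is 1-Lipschitz for every $\epsilon>0$. Hence $\psi$ is 1-Lipschitz.

The function $\psi$ is even, and $T$ is odd and 1-Lipschitz. If $|T(w)|\le t$, then $P_Kw\in K'$, so $\psi(w)=0$.

Let $H=\{T\le0\}$. Since $T$ is odd, $\mathbb P(g\in H)\ge1/2$. Suppose $T(w)>t$, and let $w_0$ be a nearest point of $H$ to $w$. The segment from $w_0$ to $w$ contains a point $w_1$ with $T(w_1)=t$. Then $|w_1-w_0|\ge t$ and $\psi(w_1)=0$, so
$$\psi(w)\le|w-w_1|\le\operatorname{dist}(w,H)-t.$$
By symmetry and isoperimetry,
$$\mathbb E\psi^2(g)=2\,\mathbb E\big[\psi^2(g)1_{\{T(g)>t\}}\big]\le2\,\mathbb E(\operatorname{dist}(g,H)-t)_+^2\le2\,\mathbb E(Z-t)_+^2=\rho(t).$$
To obtain (3), start from $K=\mathbb R^n$ and add one slab at a time. ∎

## 4. An oracle inequality for every design

The next result needs no eigenvalue condition. Its deterministic step follows the dual certificate method [15] and the idea of bounding the loss by a distance to the subdifferential [16]. Theorem 4 then bounds that distance sharply.

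**Theorem 5.** *For all $f$, $\lambda\ge0$, $\beta\in\mathbb R^M$, and all $u\in\mathbb R^n$ with $|X^Tu|_\infty\le1$,*
$$\mathbb E|X\hat\beta_\lambda-f|^2\le|X\beta-f|^2+2\lambda\big(|\beta|_1-\langle u,X\beta\rangle\big)+V,$$
*where*
$$V=\lambda^2|u|^2+\sum_{j=1}^M\rho\big(\lambda(1-|\langle x_j,u\rangle|)\big).$$
*If $\langle u,X\beta\rangle=|\beta|_1$, then also $|X\hat\beta_\lambda-f|^2\le|X\beta-f|^2+(\sqrt V+\sqrt{2x})^2$ with probability at least $1-e^{-x}$.*

*Proof.* Put $r=y-X\hat\beta_\lambda$ and $p=X(\hat\beta_\lambda-\beta)$. The optimality conditions are $|X^Tr|_\infty\le\lambda$ and $\langle r,X\hat\beta_\lambda\rangle=\lambda|\hat\beta_\lambda|_1$. They give
$$\langle r,p\rangle\ge\lambda|\hat\beta_\lambda|_1-\lambda|\beta|_1 .\tag{4}$$
If $|X^Tv|_\infty\le\lambda$, the right side is at least $\langle v,p\rangle-(\lambda|\beta|_1-\langle v,X\beta\rangle)$. Since $X\hat\beta_\lambda-f=g-r$, we get
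$$\begin{aligned}|X\hat\beta_\lambda-f|^2-|X\beta-f|^2&=2\langle g-r,p\rangle-|p|^2\\&\le|g-v|^2+2\big(\lambda|\beta|_1-\langle v,X\beta\rangle\big).\end{aligned}\tag{5}$$

Let
$$K=\{w:\ |\langle x_j,w\rangle|\le\lambda(1-|\langle x_j,u\rangle|)\text{ for all }j\},\qquad v=\lambda u+P_Kg.$$
Then $|X^Tv|_\infty\le\lambda$. Both $P_Kg$ and $g-P_Kg$ are odd in $g$, so they have mean zero. Thus $\mathbb Ev=\lambda u$, and by (3),
$$\mathbb E|g-v|^2=\lambda^2|u|^2+\mathbb E\operatorname{dist}^2(g,K)\le V.$$
Taking expectations in (5) proves the first claim.

If $\langle u,X\beta\rangle=|\beta|_1$, then $|\langle x_j,u\rangle|=1$ on the support of $\beta$. Hence $K$ is orthogonal to $X\beta$, and the last term of (5) vanishes. The function $g\mapsto|g-P_Kg-\lambda u|$ is 1-Lipschitz with mean at most $\sqrt V$. Gaussian concentration [14] gives the second claim. ∎

The next lemma supplies $u$. It shows that a certificate with little slack off the support must have small norm.

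**Lemma 6.** *Let $X\in\mathcal X(c_0)$ with $c_0\ge1$. Let $|S|=s$ and $z\in\{\pm1\}^S$. There are $u\in\mathbb R^n$ and $0\le\theta<1/c_0$ such that*
$$X_S^Tu=z,\qquad|X_{S^c}^Tu|_\infty\le\theta,\qquad1\le|u|\le(1-c_0\theta)\sqrt k .$$

*Proof.* Let $Q=\{\delta:\langle z,\delta_S\rangle=1,\ |\delta_{S^c}|_1\le c_0\}$. Every $\delta\in Q$ has $|\delta_S|_1\ge1$, so it lies in the RE cone and satisfies $|X\delta|\ge\kappa|\delta_S|_1/\sqrt s\ge k^{-1/2}$.

The set $XQ$ is a polyhedron. Let $w$ be the unit vector in the direction of its point of least norm. Then $\langle w,X\delta\rangle\ge k^{-1/2}$ on $Q$.

A linear function bounded below on a hyperplane is constant on it, so $X_S^Tw=\gamma_1z$ for some real $\gamma_1$. Put $\gamma_2=|X_{S^c}^Tw|_\infty$. Minimizing over $\delta_{S^c}$ gives $\gamma_1-c_0\gamma_2\ge k^{-1/2}$.

Take $u=w/\gamma_1$ and $\theta=\gamma_2/\gamma_1$. Then $|u|=1/\gamma_1\le(1-c_0\theta)\sqrt k$. Finally, $|u|\ge|\langle x_j,u\rangle|=1$ for $j\in S$. ∎

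## 5. Proof of Theorem 1

### Upper bounds

Let $\beta$ attain $B_s(f)$. Choose a set $S$ of size $s$ containing its support, and a sign vector $z$ that agrees with the signs of its nonzero entries. The vector $u$ of Lemma 6 satisfies $\langle u,X\beta\rangle=|\beta|_1$. Theorem 5 gives, for every $\lambda\ge0$,
$$\mathcal E(X\hat\beta_\lambda)\le V\le s+k\lambda^2(1-c_0\theta)^2+(M-s)\rho\big(\lambda(1-\theta)\big).\tag{6}$$

The right side is convex in $\theta\in[0,1/c_0]$, so it is largest at an endpoint. At $\theta=0$ it equals $R(\lambda)$. At $\theta=1/c_0$, under the hypothesis of (a), it is at most $s+k\le R(\lambda)$ by (1). Hence $V\le R(\lambda)$, which proves both upper bounds in (a).

For (b), note that $c_0\ge1$ and (6) give
$$\mathcal E(X\hat\beta_\lambda)\le R\big((1-\theta)\lambda\big)\qquad\text{for all }\lambda\ge0.\tag{7}$$
Take $\lambda=t^*/(1-\theta)$, where $t^*$ minimizes $R$.

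### Lower bounds

For $s\ge2$, let $\Psi=(1+b)I_s-b\mathbf 1\mathbf 1^T$ with $b=(1-\kappa^2)/(s-1)$. This matrix has unit diagonal. Its least eigenvalue is $\kappa^2$, with eigenvector $\mathbf 1$. For $s=1$, let $\Psi=\kappa^2$.

The design $X=\operatorname{diag}(\Psi^{1/2},I_{M-s})$ belongs to every $\mathcal X(c_0)$. Let $S=\{1,\dots,s\}$ and $f=\tau X\mathbf 1_S$, so that $B_s(f)=0$.

The Lasso splits over the two blocks. On $S^c$ it is soft thresholding. On $S$ it equals
$$\tau\mathbf 1+\Psi^{-1/2}g_S-\lambda\kappa^{-2}\mathbf 1$$
whenever this vector is positive, because the optimality conditions then hold. In that case the loss is
$$|g_S-\lambda\kappa^{-1}\mathbf 1|^2+\sum_{j\notin S}(|g_j|-\lambda)_+^2 .\tag{8}$$
The expectation of (8) is $R(\lambda)$.

Let $\tau_m\to\infty$ and $\lambda_m\to\lambda<\infty$. For each $g$, the positivity condition holds for all large $m$. By Fatou's lemma, the lower limit of the risks is at least $R(\lambda)$. This completes (a).

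Now let $\tau_m\to\infty$ and $\lambda_m\to\infty$. If the Lasso is zero, its error has norm $|f|$. Otherwise some $j$ has $|\langle x_j,r\rangle|=\lambda_m$, and the error $g-r$ has norm at least $\lambda_m-|g|$. So the loss tends to infinity for each $g$, and the risk does too.

Every sequence of penalties has a subsequence of one of these two kinds. Therefore $\liminf_{\tau\to\infty}\inf_\lambda\mathcal E(X\hat\beta_\lambda)\ge R^*$, which completes (b).

### Part (c)

By (1) and $s\le k$, we have $R(\sqrt{2L})\le2k(L+1)$.

For the lower bound, fix $0<\epsilon<2$ and let $M/k=e^L\to\infty$. If $t^2\ge(2-\epsilon)L$, then $R(t)\ge(2-\epsilon)kL$. Otherwise
$$R(t)\ge\tfrac M2\,\mathbb P(|Z|>t+1)\ge k\,e^{\epsilon L/2-o(L)},$$
which eventually exceeds $2kL$.

### Part (d)

Choose $0<\theta<1/c_0$ with $A(1-\theta)<1$. Then choose $s$ so large that $\omega=\sqrt{1-\theta^2/s}$ satisfies $\alpha:=A(1-\theta)/\omega<1$. With $e_j$ the standard basis of $\mathbb R^M$, take the unit columns
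$$x_i=e_i\quad(i\in S),\qquad x_j=\theta\mathbf 1_S/s+\omega e_j\quad(j\notin S).$$

We first check the RE condition. Given $\delta$, put $m=\theta\sum_{j\notin S}\delta_j$ and $w=\delta+m\mathbf 1_S/s$. Then $X\delta=(w_S,\omega w_{S^c})$, so $|X\delta|\ge\omega|w|$. For $|J|\le s$,
$$|\delta_J|_1\le|m|+\sqrt s|w|,\qquad|\delta|_1\ge|m|-\sqrt s|w|+|m|/\theta .$$
The cone condition $|\delta|_1\le(1+c_0)|\delta_J|_1$ therefore implies $(1/\theta-c_0)|m|\le(2+c_0)\sqrt s|w|$. Hence
$$|\delta|\le|w|+|m|/\sqrt s\le3|w|/(1-c_0\theta).$$
So $X\in\mathcal X(c_0)$ with $\kappa=\omega(1-c_0\theta)/3$, which does not depend on $M$.

Let $f=\tau X\mathbf 1_S$. Since $X$ is invertible and $|X^Tr|_\infty\le\lambda$, the vector $\hat\beta_\lambda-\tau\mathbf 1_S=X^{-1}(g-r)$ stays bounded as $\tau\to\infty$, for fixed $g$. For large $\tau$ the Lasso is thus positive on $S$, and $r_i=\lambda$ there.

For $j\notin S$, the constraint $\langle x_j,r\rangle\le\lambda$ now gives $g_j-r_j\ge g_j-\lambda(1-\theta)/\omega$. By Fatou's lemma, the supremum of the risk is at least
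$$\tfrac12(M-s)\,\rho\big(\alpha\sqrt{2\log M}\big)=M^{1-\alpha^2-o(1)}.\qquad∎$$

**Remark (weaker assumptions).** The upper bounds use RE only through the compatibility inequality $|\delta_S|_1\le\sqrt k|X\delta|$, on the cone of the single set $S$.

The compatibility factors of [3, 4] are also covered. Suppose that $|\delta_S|_1-\sum_{j\notin S}\theta_j|\delta_j|\le\sqrt k|X\delta|$ for all $\delta$, where $\theta_j\in[0,1]$. The Hahn–Banach theorem gives $u$ with $X_S^Tu=z$, $|u|\le\sqrt k$, and $|\langle x_j,u\rangle|\le\theta_j$ off $S$. For $\beta$ supported on $S$, Theorem 5 then gives the remainder $s+k\lambda^2+\sum_{j\notin S}\rho(\lambda(1-\theta_j))$.

**Remark (designs with $n\ll M$).** In the lower bound for (a), replace $I_{M-s}$ by unit columns whose inner products are at most $\mu=O(\sqrt{\log M/n})$ in absolute value. The squared RE constant decreases by at most $\mu(1+c_0)^2s$. The first block still contributes $s+k\lambda^2$, which is at least $R(\lambda)-k$. So, for fixed $c_0$, part (a) remains asymptotically exact whenever $M/k\to\infty$ and $n\gg k^2\log M$.

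## 6. Proof of Theorem 2

We combine (7) with the standard device of splitting a Gaussian observation by added noise [17], and with the following result [18, 19]. Suppose $y''\sim N(f,vI)$ and $f_1,\dots,f_N$ are fixed. The average $\tilde f$ with weights proportional to $\exp(-|y''-f_i|^2/(4v))$ satisfies
$$\mathbb E|\tilde f-f|^2\le\min_i|f_i-f|^2+4v\log N.\tag{9}$$

**The estimator.** Let $\alpha=(\log M)^{-1/2}$, and draw an independent $\xi\sim N(0,I)$. The vectors $y'=y+\sqrt\alpha\,\xi$ and $y''=y-\xi/\sqrt\alpha$ are independent, with mean $f$ and noise variances $1+\alpha$ and $1+1/\alpha$. Let
$$\Lambda=\{0\}\cup\Big\{(1+\alpha)^i/M:\ 0\le i\le\Big\lceil\frac{3\log M}{2\log(1+\alpha)}\Big\rceil\Big\}.$$
It has $N=O((\log M)^{3/2})$ elements. For each $\lambda\in\Lambda$, fit the Lasso to $y'$ with penalty $\sqrt{1+\alpha}\,\lambda$. Aggregate these fits using $y''$.

**The risk.** Apply (9) conditionally on $y'$, and then the rescaled bound (7) with $c_0=1$. This gives
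$$\mathcal E(\tilde f)\le(1+\alpha)\min_{\lambda\in\Lambda}R\big((1-\theta)\lambda\big)+4(1+1/\alpha)\log N .$$

Put $\lambda^*=t^*/(1-\theta)$. Lemma 6 gives $1-\theta\ge k^{-1/2}$, and $k(t^*)^2\le R(0)=M$. Hence $\lambda^*\le\sqrt M$.

If $\lambda^*\ge1/M$, some $\lambda\in\Lambda$ lies in $[\lambda^*,(1+\alpha)\lambda^*]$, and for it $R((1-\theta)\lambda)\le(1+\alpha)^2R^*$. If $\lambda^*<1/M$, then $t^*<1/M$, and $|\rho'|\le2$ gives $R(0)\le R^*+2$. In both cases,
$$\mathcal E(\tilde f)\le(1+\alpha)^3(R^*+2)+O\big(\sqrt{\log M}\,\log\log M\big).$$

Finally, $R(t)\ge1+t^2+(M-1)\rho(t)$. By Theorem 1(c) with $s=k=1$, this yields $R^*\ge(2-o(1))\log M$, uniformly in $s$ and $\kappa$. The theorem follows. ∎

## 7. Proof of Theorem 3

The oracle vector need not satisfy the Dantzig constraint, which is the obstacle noted in [1]. As in [1], we use that the Lasso does satisfy it. Unlike [1], we need no bound on the size of the Lasso's support.

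### Part (a)

Let $\eta=1/(1+c_0)\le1/4$. Let $\beta$ attain $B_s(f)$ and have support $S$. Treating vectors inside and outside the RE cone separately gives
$$|h_S|_1\le\sqrt k|Xh|+\eta|h|_1\qquad\text{for all }h.\tag{10}$$
Let $D=\operatorname{dist}(g,\{v:|X^Tv|_\infty\le\eta\lambda\})$ and $W=\lambda\sqrt k+D$. Then
$$|\langle g,Xh\rangle|\le\eta\lambda|h|_1+D|Xh|\qquad\text{for all }h.\tag{11}$$
By (3) and (1), $\mathbb ED^2\le k$. Hence $\mathbb EW^2\le3k\lambda^2$.

Write
$$h_L=\hat\beta_\lambda-\beta,\quad h_D=\hat\beta_\lambda^D-\beta,\quad p=Xh_L,\quad q=Xh_D,\quad a=f-X\beta,$$
and put $G=\langle a-p,p\rangle$ and $\Delta=|\hat\beta_\lambda|_1-|\beta|_1$. We must bound $|a-q|^2$.

*Step 1: the $\ell_1$ errors.* Since $|\hat\beta^D_\lambda|_1\le|\hat\beta_\lambda|_1$, both $h=h_L$ and $h=h_D$ satisfy $|h|_1\le\Delta+2|h_S|_1$. By (10),
$$(1-2\eta)\lambda|h|_1\le\lambda\Delta+2\lambda\sqrt k|Xh|.\tag{12}$$
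By (4) and (11),
$$\lambda\Delta\le G+\eta\lambda|h_L|_1+D|p|.\tag{13}$$
Define $N=(G+2W|p|)/(1-3\eta)$. Combining (12) and (13) gives $\lambda|h_L|_1\le N$. Then (13) gives $\lambda\Delta\le(1-2\eta)N$. Applying (12) to $h_D$, we obtain
$$\lambda|h_L|_1\le N,\qquad\lambda|h_D|_1\le N+4W|q|.\tag{14}$$
Since $N\ge0$, we have $|p|\le|a|+2W$. Since $G\le|a|^2/4$, we have $N\le|a|^2+8W|p|$.

*Step 2: the Dantzig constraint.* We have $a-q=(y-X\hat\beta_\lambda^D)-g$. The constraint and (11) give $|\langle a-q,Xh\rangle|\le(1+\eta)\lambda|h|_1+W|Xh|$ for all $h$. By (14),
$$\langle a-q,p\rangle\le(1+\eta)N+W|p|,\qquad-\langle a-q,q\rangle\le(1+\eta)N+6W|q|.\tag{15}$$
The second inequality, together with $N\le C(|a|+W)^2$, implies $|q|\le C(|a|+W)$.

*Step 3: a quadratic identity.* Expanding both sides verifies that
$$\tfrac98|a|^2-|a-q|^2=\tfrac18|a+2q-6p|^2+\tfrac92G-3\langle a-q,p\rangle+\tfrac32\langle a-q,q\rangle .$$
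Drop the square on the right, apply (15), and use $(1+\eta)N-G=4\eta N+2W|p|$. This gives
$$\begin{aligned}|a-q|^2&\le\tfrac98|a|^2+18\eta N+12W|p|+9W|q|\\&\le(\tfrac98+18\eta)|a|^2+CW(|a|+W)\\&\le(\tfrac98+19\eta)|a|^2+CW^2/\eta .\end{aligned}$$
Taking expectations proves (a).

### Part (b)

Run the same argument with the true $\beta$, so that $a=0$. For both $h=h_L$ and $h=h_D$, Steps 1 and 2 give $|Xh|\le CW$ and $\lambda|h|_1\le CW^2$. Thus $\mathbb E|h|_1\le Ck\lambda$.

The strong RE condition implies $|h|\le|Xh|/\kappa+|h|_1/\sqrt s$, so $\mathbb E|h|\le C\lambda\sqrt s/\kappa^2$. For $1<\nu<2$, use $|h|_\nu\le|h|_1^{2/\nu-1}|h|^{2-2/\nu}$ and Hölder's inequality.

### Part (c)

Let $\frac1{3\sqrt3}<c<\frac1{\sqrt3}$, and let $U$ be the invertible $3\times3$ matrix with unit columns
$$u_1=(c,0,\sqrt{1-c^2}),\qquad u_2=(c,0,-\sqrt{1-c^2}),\qquad u_3=(1,-\sqrt2,0)/\sqrt3 .$$
Put $r_0=(1/c,\sqrt6,0)$ and $y_0=r_0+u_3$. As $c\uparrow1/\sqrt3$, we have $|r_0|^2\to9$ and $|y_0|^2\to8$. Fix $c$ such that $|r_0|^2>C_0|y_0|^2$.

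Consider the Dantzig problem with design $U$, data $y_0$ and level $1$. The vector $e_3$ is feasible, because its residual is $r_0$ and
$$U^Tr_0=\Big(1,\ 1,\ \frac1{c\sqrt3}-2\Big)\in[-1,1]^3.$$
Averaging the first two constraints shows that every feasible $\beta$ satisfies
$$c(\beta_1+\beta_2)+\beta_3/\sqrt3\ge1/\sqrt3 .$$
Since $c<1/\sqrt3$, the only such vector with $|\beta|_1\le1$ is $e_3$. So $e_3$ is the unique solution.

This solution is stable. For data $y_0+w$, the vector $e_3+U^{-1}w$ is feasible. As $w\to0$, the solutions are therefore bounded, and each limit point is feasible for $y_0$ with $\ell_1$ norm at most $1$. Hence the solutions converge to $e_3$.

Now take data $\lambda y_0+g$ in $\mathbb R^3$ and level $\lambda$. By scaling and Fatou's lemma,
$$\liminf_{\lambda\to\infty}\ \lambda^{-2}\,\mathbb E|U\hat\beta^D_\lambda-\lambda y_0|^2\ge|r_0|^2>C_0|y_0|^2,$$
even if ties are always resolved in favour of the smallest loss. So there are $\lambda_0,\gamma>0$ such that this risk is at least $\lambda^2(C_0|y_0|^2+3\gamma)$ for all $\lambda\ge\lambda_0$.

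Finally, let $X=\operatorname{diag}(U,\dots,U)$ with $M/3$ blocks, and let $f=\lambda(y_0,\dots,y_0)$. The Dantzig problem splits over the blocks, and $X$ has the same least singular value as $U$. Summing over the blocks proves (c). ∎

## References

1. P. Bickel, Y. Ritov, A. Tsybakov. Simultaneous analysis of Lasso and Dantzig selector. *Ann. Statist.* 37 (2009).
2. V. Koltchinskii, K. Lounici, A. Tsybakov. Nuclear-norm penalization and optimal rates for noisy low-rank matrix completion. *Ann. Statist.* 39 (2011).
3. T. Sun, C.-H. Zhang. Scaled sparse linear regression. *Biometrika* 99 (2012).
4. A. Dalalyan, M. Hebiri, J. Lederer. On the prediction performance of the Lasso. *Bernoulli* 23 (2017).
5. P. Bellec, G. Lecué, A. Tsybakov. Slope meets Lasso: improved oracle bounds and optimality. *Ann. Statist.* 46 (2018).
6. P. Bellec. The noise barrier and the large signal bias of the Lasso and other convex estimators. arXiv:1804.01230.
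7. S. van de Geer. On tight bounds for the Lasso. arXiv:1804.00989.
8. D. Donoho, I. Johnstone. Ideal spatial adaptation by wavelet shrinkage. *Biometrika* 81 (1994).
9. G. Lecué, Z. Shang. Sharp convergence rate of the estimation error of LASSO via the Feature Space Decomposition method. arXiv:2610.30622.
10. E. Candès, T. Tao. The Dantzig selector: statistical estimation when $p$ is much larger than $n$. *Ann. Statist.* 35 (2007).
11. Y. de Castro. A remark on the lasso and the Dantzig selector. arXiv:1108.5533.
12. V. Koltchinskii. The Dantzig selector and sparsity oracle inequalities. *Bernoulli* 15 (2009).
13. Z. Šidák. Rectangular confidence regions for the means of multivariate normal distributions. *J. Amer. Statist. Assoc.* 62 (1967).
14. M. Ledoux. *The Concentration of Measure Phenomenon.* AMS, 2001.
15. C.-H. Zhang, T. Zhang. A general framework of dual certificate analysis for structured sparse recovery problems. arXiv:1201.3302.
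16. S. Oymak, B. Hassibi. Sharp MSE bounds for proximal denoising. arXiv:1305.2714.
17. A. Nemirovski. Topics in non-parametric statistics. *Lecture Notes in Math.* 1738, Springer, 2000.
18. G. Leung, A. Barron. Information theory and mixing least-squares regressions. *IEEE Trans. Inform. Theory* 52 (2006).
19. A. Dalalyan, A. Tsybakov. Aggregation by exponential weighting, sharp PAC-Bayesian bounds and sparsity. *Machine Learning* 72 (2008).
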